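\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{Khovanov monodromy can be infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The map that a link cobordism induces on Khovanov homology can change under an isotopy that moves the boundary. We show that this ambiguity need not be finite: the monodromy group of a two-component alternating link can contain a free abelian group of any rank. The proof rests on a formula for the map induced by sliding a connected summand around a component. We also compute the effect of moving the basepoint around a component in reduced Khovanov homology. It is $\pm(1+\Phi\theta)$, where $\Phi$ and $\theta$ are the first differentials of Lee and of Batson--Seed. This is a counterpart of Sarkar's formula in link Floer homology.
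\end{abstract}

\section{Introduction}\label{sec:intro}

Khovanov \cite{Kh00} assigned maps to link cobordisms and expected them to be isotopy invariants up to sign. Jacobsson \cite{Jac} and Bar-Natan \cite{BN} established this for isotopies relative to the boundary. The sign can be removed, for instance by Sano's normalization \cite{Sano}. The condition on the boundary cannot be removed. Jacobsson found a loop of knots, coming from a symmetry of $8_{18}$, that acts nontrivially on homology, although the trace of any loop is ambiently isotopic to a product.

This remaining ambiguity is measured by the \emph{monodromy group}
\[
\Mon(L)\subset \Aut(\Kh(L;\QQ))/\{\pm1\},
\]
which consists of the maps induced by loops of oriented links in $\RR^3$ based at $L$. It is a quotient of the corresponding group for integral homology. Corrigan, Ferretti, Nonino and Terron \cite{CFNT} related monodromy to motion groups and computed it for split unions of unknots and Hopf links. As far as we know, every monodromy group computed so far is finite. Moreover, Khovanov maps are known to ignore linking between the pieces of a cobordism of split links \cite{GL}, and to ignore rim surgery \cite{RZ}. One might therefore hope that Khovanov's original expectation holds up to a finite ambiguity. We show that it does not.

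Call an alternating link \emph{non-special} if it has a reduced alternating diagram which, for every choice of orientations, has crossings of both signs.

\begin{theorem}\label{thm:infinite}
Let $L$ be a prime non-split alternating link with at least two components, and let $c$ be any component. Let $J_1,\dots,J_r$ be nontrivial alternating knots, and form $L'=L\#J_1\#\cdots\#J_r$ along $c$.
\begin{enumerate}
\item If $L$ is not a Hopf link, then $\Mon(L')$ contains $\ZZ^{r-1}$.
\item If $L$ is non-special, then $\Mon(L')$ contains $\ZZ^{r}$.
\end{enumerate}
\end{theorem}

For example, the connected sum of the Whitehead link and a trefoil, which has eight crossings, has infinite monodromy. So the cobordisms ambiently isotopic to its product cobordism induce infinitely many different maps.

The loops that we use shrink a summand and slide it once around $c$. Their action can be computed for all links. Let $D$ be a diagram of a link $L$ with a basepoint on $c$, and let $C(D)$ be its Khovanov complex. The \emph{Batson--Seed operator} $\theta$ of $c$ is an endomorphism of $C(D)$ of bidegree $(-1,-2)$. The \emph{first Lee differential} $\Phi_L$ is an endomorphism of the reduced homology $\rKh(L)$ of bidegree $(1,2)$. Both are recalled in Section~\ref{sec:prelim}.

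\begin{theorem}\label{thm:slide}
Let $J$ be a knot. Under the homotopy equivalence
\[
C(D\#J)\simeq\bigl(C(D)\otimes\rKh(J),\ d\otimes1+X\otimes\Phi_J\bigr),
\]
the map $\tau_J$ induced by sliding $J$ once around $c$ is homotopic to
\[
\pm(1+\theta\otimes\Phi_J).
\]
\end{theorem}

\begin{theorem}\label{thm:roll}
Moving the basepoint once around $c$ acts on $\rKh(L)$ by
\[
\pm(1+\Phi_L\theta).
\]
This map has infinite order if $L$ is a prime, non-split, non-special alternating link with at least two components.
\end{theorem}

Theorem~\ref{thm:roll} has the same shape as the formula of Sarkar \cite{Sar} and Zemke \cite{Zem} in link Floer homology. Juh\'asz and Zemke \cite{JZ} used that formula to distinguish roll-spun slice disks, and ours has a similar consequence. Cut $L$ open at the basepoint. Moving the basepoint $k$ times around $c$ gives a loop of long links. Its trace, after rounding corners, is the \emph{$k$-roll-spun surface} $\Sigma_k\subset B^4$. It consists of a disk and some annuli, and bounds $\overline L\#L$, where $\overline L$ is the reversed mirror image.

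\begin{corollary}\label{cor:surfaces}
For $L$ as in the last sentence of Theorem~\ref{thm:roll}, the maps $\QQ\to\Kh(\overline L\#L)$ induced by the surfaces $\Sigma_k$, $k\in\ZZ$, are pairwise distinct, even up to sign.
\end{corollary}

For a knot we have $\theta=0$, so sliding and rolling act trivially; compare Yoon's study of roll-spun disks \cite{Yoon}. We do not settle whether some \emph{knot} has infinite monodromy.

Two ideas in the proofs are borrowed. The algebraic map that carries a summand through a crossing is modelled on the basepoint-moving isomorphism of Baldwin, Levine and Sarkar \cite{BLS}. It uses the homotopies of Hedden--Ni \cite{HN} and Batson--Seed \cite{BS}, which also underlie Sano's $y$-ification \cite{SanoY}. To compare it with the cobordism map we filter by the crossings that do not move, as Morrison, Walker and Wedrich do for the sweep-around move \cite{MWW}.

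Section~\ref{sec:prelim} introduces the two operators and states the results that we quote. Section~\ref{sec:main} computes the maps induced by moving one strand across a diagram, and shows that the operators do not vanish for alternating links. Section~\ref{sec:proofs} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

Coefficients are rational unless stated otherwise. We write $(i,q)$ for the homological and quantum gradings, and put $A=\QQ[X]/(X^2)$ with $X$ of bidegree $(0,-2)$. Complexes of tangles are taken in Bar-Natan's category of dotted cobordisms \cite{BN}. Cobordism maps are considered up to sign and homotopy. Tensor products of maps obey the Koszul rule
\[
(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb'.
\]

For a point $p$ of a diagram, let $X_p$ be the chain map that places a dot at $p$. For a crossing $a$, let $\eta_a$ be the sum of the saddles that run backwards along the edges of the cube belonging to $a$, each with the sign of its edge. The maps $\eta_a$ anticommute, square to zero and commute with dots. If $p,p'$ lie on one strand, on opposite sides of $a$, then
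\begin{equation}\label{eq:dot}
d\eta_a+\eta_ad=X_p+X_{p'},\qquad X_p\eta_a=X_{p'}\eta_a.
\end{equation}
The first identity is neck cutting \cite{HN,BS}. The second holds because a saddle is connected.

\begin{definition}
Let $p_0$ be the basepoint on $c$. Following $c$ from $p_0$, we pass crossings $a_1,\dots,a_m$, where each self-crossing is listed twice. The number $m$ is even. Choose a point $p_k$ on the edge after the $k$-th passage, with $p_m=p_0$. Put
\[
x_k=(-1)^kX_{p_k},\qquad h_k=(-1)^{k-1}\eta_{a_k},\qquad \theta=\sum_{k=1}^mh_k .
\]
\end{definition}

By \eqref{eq:dot},
\begin{equation}\label{eq:h}
dh_k+h_kd=x_{k-1}-x_k,\qquad (x_{k-1}+x_k)h_k=0 .
\end{equation}
Hence $d\theta+\theta d=0$, and also $\theta^2=0$. The two indices of a self-crossing have opposite parity, because closed curves in the plane meet an even number of times. So \emph{the self-crossings of $c$ cancel in $\theta$}. What remains is the perturbation of Batson and Seed for the weight $1$ on $c$ and the weight $0$ on the other components.

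Both $d$ and $\theta$ lower the grading $\ell=q-i$ by one.

\begin{proposition}[{\cite[Theorem 1.1, Sections 2.4 and 3]{BS}}]\label{prop:BS}
Up to an overall shift of $\ell$, the homology of $(C(D),d+\theta)$ is isomorphic as an $\ell$-graded vector space to the Khovanov homology of the split union $c\sqcup(L\setminus c)$.
\end{proposition}

Next let $N$ be a bounded complex of finitely generated free graded $A$-modules, and put $V=H(N/XN)$. Let $\Phi_N\colon V\to V$ be the connecting map of the sequence
\[
0\to N/XN\xrightarrow{\ X\ }N\to N/XN\to0 .
\]
By exactness,
\begin{equation}\label{eq:ker}
\ker\bigl(X\colon V\to H(N)\bigr)=\im\Phi_N .
\end{equation}
By Gaussian elimination, $N$ is the direct sum of a contractible complex and its \emph{minimal model} $(A\otimes V,X\Phi_N)$.

We apply this to $N=C(D)$ with $X=X_{p_0}$. Then $V=\rKh(L)$, and we write $\Phi_L$ for the connecting map. The operator $\theta$ is $A$-linear, so it acts on $\rKh(L)$ and anticommutes with $\Phi_L$. Lee's complex for the Frobenius algebra $\QQ[t,X]/(X^2-t)$ is free over $\QQ[X]$ and reduces to $C(D)$ modulo $X^2$. Its minimal model has a differential of the form
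\begin{equation}\label{eq:lee}
X\Phi_L+X^2\Phi^{(2)}+X^3\Phi^{(3)}+\cdots,
\end{equation}
where $\Phi^{(k)}$ has bidegree $(1,2k)$. Squaring gives $\Phi_L^2=0$.

\begin{proposition}\label{prop:thin}
Let $D$ be a connected reduced alternating diagram of $L$ with $n$ crossings.
\begin{enumerate}
\item $\rKh(L)$ is supported in a single value of $q-2i$. It is nonzero in the lowest and the highest homological degree of the cube.
\item The homology of $(\rKh(L),\Phi_L)$ is supported in the homological degrees of the oriented resolutions, taken over all orientations of $D$.
\end{enumerate}
In particular $\Phi_J\ne0$ for every nontrivial alternating knot $J$.
\end{proposition}

\begin{proof}
The first claim is thinness \cite{Lee,MO}. The Jones polynomial has breadth $n$ \cite[Chapter 5]{Lic}, which gives the rest of (1). By thinness the terms $\Phi^{(k)}$ in \eqref{eq:lee} vanish for $k\ge2$. At $t=1$, Lee's complex is therefore equivalent to the sum of the two complexes $(\rKh(L),\pm\Phi_L)$. Now (2) follows from Lee's basis of canonical classes \cite{Lee}. For a knot these classes lie in degree zero, so (1) forces $\Phi_J\neq0$ when $n>0$.
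\end{proof}

The \emph{$\ell$-span} of a graded vector space is the difference between the largest and the smallest value of $\ell$ in which it is nonzero.

\begin{proposition}\label{prop:span}
Suppose that a link is the split union of non-split links $P_0,\dots,P_k$, and that $P_j$ has a diagram with $n_j$ crossings. Then its Khovanov homology has $\ell$-span at most $\sum_j(n_j+2)$.
\end{proposition}

\begin{proof}
Each $P_j$ has a grid diagram of size at most $n_j+2$ \cite{BP,NOY}. A grid diagram of size $g$ gives Legendrian representatives of the link and of its mirror image whose Thurston--Bennequin numbers add up to $-g$ \cite{Ng12}. The Thurston--Bennequin number of a Legendrian link is at most the least value of $\ell$ in its Khovanov homology \cite{Ng05}. Applied to both representatives, this bounds the $\ell$-span by $g$. The $\ell$-span is additive under split union.
\end{proof}

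\section{Moving a strand across a diagram}\label{sec:main}

\subsection{An algebraic model}

Let $M$ be a bounded complex of finitely generated free graded $A$-modules. A homogeneous basis identifies $M$ with $A\otimes W$, with differential $\delta(X)=\delta_0+X\delta_1$. Note that $\delta_0\delta_1+\delta_1\delta_0=0$. If $Y$ is a complex and $x$ is a signed dot on $Y$, we let $X$ act on $Y$ by $x$ and write the tensor product over $A$ as
\[
Y\otimes_xM=(Y\otimes W,\ \partial_x),\qquad \partial_x=d\otimes1+1\otimes\delta_0+x\otimes\delta_1 .
\]

Let $Y$ now be the complex of the single crossing $a_k$, viewed as a tangle with four ends. Put $x=x_{k-1}$, $x'=x_k$ and $h=h_k$. A crossing is invertible under stacking, by the second Reidemeister move. Therefore
\begin{equation}\label{eq:end}
H(\End Y)\cong A\otimes A .
\end{equation}
This algebra lies in homological degree $0$ and is generated by the dots at two adjacent ends. The analogous statement holds over $\ZZ$.

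\begin{definition}
A chain map $G\colon Y\otimes_xM\to Y\otimes_{x'}M$ of bidegree $(0,0)$ is \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item No component of $G$ lowers the homological degree of $M$.
\item The part $G_0$ that preserves this degree is homotopic, entry by entry, to the identity matrix. Here $G_0$ is viewed as a matrix of chain endomorphisms of $Y$.
\end{enumerate}
\end{definition}

A change of basis $g(X)$ replaces $G_0$ by $g(x')G_0g(x)^{-1}$. Since $x\simeq x'$, admissibility does not depend on the basis.

\begin{lemma}\label{lem:model}
For any homogeneous basis of $M$, the map $f=1+h\otimes\delta_1$ is admissible. Any two admissible maps are homotopic.
\end{lemma}

\begin{proof}
We have
\[
\partial_{x'}f-f\partial_x=(x'-x+dh+hd)\otimes\delta_1-h\otimes(\delta_0\delta_1+\delta_1\delta_0)-(x+x')h\otimes\delta_1^2 ,
\]
which vanishes by \eqref{eq:h}. So $f$ is a chain map, and it is clearly admissible.

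Let $E$ be the difference of two admissible maps. Then $E_0=d\kappa+\kappa d$ for some $\kappa$ that preserves the homological degree of $M$. Every component of the chain map $E'=E-\partial_{x'}\kappa-\kappa\partial_x$ raises that degree. Since $Y$ occupies two adjacent degrees, $E'$ raises it by exactly one, and its entries lie in $\End^{-1}(Y)$. The lowest-order part of the chain map equation says that these entries are cycles. By \eqref{eq:end} they are boundaries. As $\End^{-2}(Y)=0$, we get $E'=0$.
\end{proof}

\subsection{The cobordism maps}

\begin{lemma}\label{lem:triangular}
Suppose that a diagram consists of a fixed part $F$ and an arc $s$ that moves generically, staying above $F$ or staying below $F$. Regard the complex at each time as a cube of complexes, indexed by the resolutions $v$ of the crossings of $F$.

Then the induced map can be represented by a chain map $G$ that has components $v\to v'$ only for $v\le v'$. Its diagonal components $G_v$ are homotopy equivalences over $\ZZ$. If $s$ passes an odd number of times across a generic point $z$ of $F$, then $G_vX_z\simeq-X_zG_v$.
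\end{lemma}

\begin{proof}
A move that involves no crossing of $F$ acts on each vertex separately. The other moves are third Reidemeister moves in which $s$ passes a crossing of $F$. For these we use the equivalence of \cite[Section 4.3]{BN}. It is obtained by writing both sides as cones over that crossing and simplifying one term of each cone by a second Reidemeister move. It is triangular, and its diagonal entries are homotopy equivalences. We are free to use this version, because the equivalence for a Reidemeister move is unique up to sign and homotopy \cite[Section 8.3]{BN}.

Each move takes place in a small disk that misses $z$, so its components commute with $X_z$. When $s$ passes across $z$, the diagram changes by a planar isotopy and $z$ moves to the other side of a crossing. By \eqref{eq:dot}, this changes the homotopy class of $X_z$ on each vertex by a sign.
\end{proof}

On any $q$-graded vector space, let $\omega$ denote the involution $(-1)^{\lfloor q/2\rfloor}$.

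Let $M$ be the complex of a diagram of the long knot $J$, with all circles delooped. This is $C(J)$ as a complex of $A$-modules. A basis of $W$ is given by the resolutions $v$ with labels $1$ or $X$ on their closed circles. Inserting $J$ at $p_k$ gives the complex $C(D)\otimes_{X_{p_k}}M$.

On $W$, the map $\omega$ commutes with $\delta_0$ and anticommutes with $\delta_1$. For odd $k$ we apply the isomorphism $1\otimes\omega$. In this way, for every $k$, the complex of $D$ with $J$ inserted at $p_k$ is identified with $C(D)\otimes_{x_k}M$. We make the same identifications for the local complex $Y$.

\begin{proposition}\label{prop:pass}
Take a disk that contains only $J$ and the crossing $a_k$. Move the other strand $s$ of this crossing inside the disk, so that $J$ goes from $p_{k-1}$ to $p_k$. Here $s$ stays above $J$ if it is the overstrand, and below $J$ otherwise. Then the induced map $Y\otimes_xM\to Y\otimes_{x'}M$ is, up to sign and homotopy, admissible.
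\end{proposition}

\begin{proof}
Put $p=p_{k-1}$ and $p'=p_k$. Let $G\colon Y\otimes_{X_p}M\to Y\otimes_{X_{p'}}M$ be the map of Lemma~\ref{lem:triangular}. It does not lower the homological degree of $M$, and $G_0=\bigoplus_vG_v$. Exactly one of $k-1$ and $k$ is odd, so we must show that $G_0\simeq\pm1\otimes\omega$.

Consider the entries of $G_v$ in $H(\End Y)$. By \eqref{eq:end}, this algebra vanishes in positive $q$-degrees and consists of scalars in $q$-degree zero. Hence $G_v$ sends the labelling $1\otimes\cdots\otimes1$ to a scalar multiple of itself. Every closed circle of the resolution is passed an odd number of times by $s$, so $G_v$ anticommutes with its dot up to homotopy. It follows that $G_v\simeq\epsilon_v\otimes\omega$ for a scalar $\epsilon_v$. Since $G_v$ is an equivalence over $\ZZ$, we have $\epsilon_v=\pm1$.

Let $v\to v'$ be an edge of the cube, with matrix $\delta_{vv'}(X)$. The corresponding component of the chain map equation gives
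\[
G_{v'}\,\delta_{vv'}(X_p)\simeq\delta_{vv'}(X_{p'})\,G_v .
\]
Since $X_{p'}\simeq-X_p$ and $\delta(-X)\omega=\omega\delta(X)$, this says that
\[
(\epsilon_{v'}-\epsilon_v)\,\omega\,\delta_{vv'}(X_p)\simeq0 .
\]
The matrix of a saddle is nonzero, and $X\mapsto X_p$ embeds $A$ in $H(\End Y)$. So $\epsilon_v=\epsilon_{v'}$. The cube is connected, so all the signs agree.
\end{proof}

We also need a form of the sweep-around property of \cite{MWW}. Complexes and Reidemeister maps are defined for diagrams on $S^2$ exactly as for planar diagrams.

\begin{proposition}\label{prop:sweep}
Let $s$ be a crossing-free arc of a link diagram on $S^2$. Sweeping $s$ once across the whole sphere, above or below the rest of the diagram, induces $\pm\omega$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:triangular}. At the start and at the end, all crossings belong to the fixed part. As $G$ preserves the homological degree, it is diagonal. Each $G_v$ is a graded automorphism of a tensor power of $A$, invertible over $\ZZ$, that anticommutes with every dot. Thus $G_v=\epsilon_v\omega$ with $\epsilon_v=\pm1$. The edge maps are nonzero and commute with $\omega$, so the signs agree.
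\end{proof}

\subsection{Nonvanishing for alternating links}

\begin{proposition}\label{prop:nonzero}
Let $L$ be a prime non-split alternating link with at least two components, other than a Hopf link. Then $\theta\ne0$ on $\rKh(L)$, for any component $c$. If $L$ is non-special, then $\Phi_L\theta\ne0$.
\end{proposition}

\begin{proof}
Let $D$ be a reduced alternating diagram with $n$ crossings, chosen as in the definition if $L$ is non-special. It is connected. It is also prime: a circle that meets it in two points has no crossings on one of its sides \cite[Chapters 4 and 5]{Lic}. Put $V=\rKh(L)$ and $\Phi=\Phi_L$, and let $\mathcal H$ be the homology of $(C(D),d+\theta)$.

\smallskip\noindent\emph{Step 1: the $\ell$-span of $\mathcal H$ is less than $n+2$.}
Write $c\sqcup(L\setminus c)$ as a split union of non-split links $P_0=c,P_1,\dots,P_k$, where $k\ge1$. Each $P_j$ has a connected subdiagram in $D$. Let $e$ be the number of crossings of $D$ between different pieces. By Propositions~\ref{prop:BS} and~\ref{prop:span}, the span is at most $n-e+2k+2$. So it suffices to show that $e>2k$.

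Form a graph on the pieces by joining two of them when their subdiagrams cross. This graph is connected, and each edge accounts for at least two crossings. If $e\le2k$, then the graph is a tree with exactly two crossings for each edge. Let $P$ be the subdiagram of a leaf, and let $Q$ be the rest of $D$. Both are connected, and they meet in two points.

Thus $Q$ lies in two faces of $P$. A circle just inside the boundary of either face meets $D$ twice, and has the two crossings between $P$ and $Q$ on its outside. Since $D$ is prime, $Q$ has no crossings of its own. By symmetry, neither has $P$. Then $L$ is a Hopf link, which we excluded.

\smallskip\noindent\emph{Step 2: $\mathcal H$ is the homology of $(A\otimes V,\ X\Phi+\theta)$.}
Choose a homogeneous $A$-linear deformation retraction of $C(D)$ onto its minimal model, with inclusion $\iota$, projection $\pi$ and homotopy $\kappa$. By the homological perturbation lemma, $(C(D),d+\theta)$ is equivalent to $A\otimes V$ with differential
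\[
X\Phi+\sum_{j\ge1}\pm\,\pi\theta(\kappa\theta)^{j-1}\iota .
\]
The sum is finite, and its first term is $\pi\theta\iota$. The $j$-th term has bidegree $(1-2j,-2j)$, so it raises $q-2i$ by $2j-2$. By thinness, a nonzero homogeneous $A$-linear endomorphism of $A\otimes V$ changes $q-2i$ by $0$ or by $-2$, and it contains $X$ only in the second case. So only the first term survives, and it is the map induced by $\theta$ on $V$.

\smallskip\noindent\emph{Step 3: the extreme degrees.}
Let $V^+$ and $V^-$ be the parts of $V$ in the highest and the lowest homological degree of the cube. Both are nonzero by Proposition~\ref{prop:thin}. We claim that it is impossible to have both
\begin{equation}\label{eq:extreme}
\theta(V^+)=0\qquad\text{and}\qquad V^-\cap\im\theta=0 .
\end{equation}

On $V$, the grading $\ell$ equals $i$ plus a constant. So the extreme $\ell$-degrees of $A\otimes V$ are occupied by $1\otimes V^+$ and $X\otimes V^-$, and they differ by $n+2$. Assume \eqref{eq:extreme}. Then $1\otimes V^+$ consists of cycles. It contains no nonzero boundary, because the differential lowers $\ell$. The space $X\otimes V^-$ also consists of cycles. The degree just above it lies in $X\otimes V$, where the differential is $\theta$, so it contains no nonzero boundary either. Hence $\mathcal H$ has $\ell$-span $n+2$, contrary to Step~1. This proves the claim, and in particular $\theta\ne0$.

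Now let $L$ be non-special. Then no oriented resolution is an extreme vertex of the cube. By Proposition~\ref{prop:thin}(2), we have $V^+\subset\im\Phi$ and $V^-\cap\ker\Phi=0$. If $\Phi\theta=0$, then also $\theta\Phi=0$, and both parts of \eqref{eq:extreme} follow. So $\Phi\theta\ne0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
The loop carries $J$ through the crossings $a_1,\dots,a_m$ in turn. Choose a basis in which $M=C(J)$ is the direct sum of a contractible complex and the minimal model $(A\otimes\rKh(J),X\Phi_J)$. By Proposition~\ref{prop:pass} and Lemma~\ref{lem:model}, the $k$-th passage induces $\pm(1+h_k\otimes\delta_1)$ up to homotopy. This is a local statement, so it persists when the rest of $D$ is glued in. Since $m$ is even, the complexes at the start and at the end are identified with $C(D)\otimes_{X}M$ in the same way.

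These maps respect the direct sum decomposition. On the minimal summand we have $\delta_1=\Phi_J$ and $\Phi_J^2=0$. Therefore
\[
\tau_J\simeq\pm(1+h_m\otimes\Phi_J)\cdots(1+h_1\otimes\Phi_J)=\pm(1+\theta\otimes\Phi_J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Insert $J_1,\dots,J_r$ next to each other on one edge of $c$. The complex of $L'$ is equivalent to
\[
N=\Bigl(C(D)\otimes\rKh(J_1)\otimes\cdots\otimes\rKh(J_r),\ d+X\sum_j\Phi_j\Bigr),
\]
where $\Phi_j$ is $\Phi_{J_j}$ acting on its own factor. We have
\[
H(N/XN)=\rKh(L)\otimes\bigotimes_j\rKh(J_j),\qquad \Phi_N=\Phi_L+\sum_j\Phi_j .
\]
On this space the operators $\theta,\Phi_L,\Phi_1,\dots,\Phi_r$ anticommute and square to zero.

When $J_j$ slides around the component, it also passes through the other summands. Each of them contributes an even number of passages, all at self-crossings. So the Batson--Seed operator is still the operator $\theta$ of $D$. By Theorem~\ref{thm:slide}, the loop acts by $\pm\tau_j$, where $\tau_j=1+\theta\Phi_j$. As $\theta^2=0$, these maps commute, and for $u\in\ZZ^r$ we have
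\[
\tau_1^{u_1}\cdots\tau_r^{u_r}=1+\theta\Phi_u,\qquad \Phi_u=\sum_ju_j\Phi_j .
\]

Suppose that this map acts by $\pm1$ on $H(N)$. It is unipotent, so $\theta\Phi_u$ acts by zero. Apply $\theta\Phi_u$ to the classes $Xg$ with $g\in H(N/XN)$. By \eqref{eq:ker}, the image of $\theta\Phi_u$ on $H(N/XN)$ lies in $\im\Phi_N$. Hence
\[
0=\Phi_N\theta\Phi_u=\sum_ju_j\,\Phi_L\theta\,\Phi_j+\sum_{j<k}(u_j-u_k)\,\theta\,\Phi_j\Phi_k .
\]
The terms raise the homological degrees of different sets of factors $\rKh(J_j)$, so each term vanishes. Up to sign, each is a tensor product of maps on the individual factors, and $\Phi_j\ne0$ by Proposition~\ref{prop:thin}.

Now apply Proposition~\ref{prop:nonzero}. If $L$ is not a Hopf link, then $\theta\ne0$ and all the $u_j$ are equal. So $\tau_1,\dots,\tau_{r-1}$ generate a copy of $\ZZ^{r-1}$ in $\Mon(L')$. If $L$ is non-special, then $\Phi_L\theta\ne0$ and $u=0$. So $\tau_1,\dots,\tau_r$ generate a copy of $\ZZ^r$.
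\end{proof}

We recall how the basepoint is moved \cite{Kh03}. Draw $D$ on $S^2$ and let $\Delta$ be a small disk around the basepoint. To get the basepoint past the next crossing, carry the other strand of that crossing across $S^2\setminus\Delta$. It goes above the diagram if it is the overstrand, and below otherwise. Doing this for $a_1,\dots,a_m$ gives a loop of tangles in the complement of $\Delta$. This is the rolling, or Fox--Hatcher, loop \cite{Hat}. All moves avoid $\Delta$, so the loop induces an $A$-linear map $\rho\colon C(D)\to C(D)$, and hence an automorphism of $\rKh(L)$.

\begin{proof}[Proof of Theorem~\ref{thm:roll}]
Insert a knot $J$ in $\Delta$. We first show that
\begin{equation}\label{eq:compare}
\rho\otimes1\simeq\pm\tau_J\qquad\text{on } C(D)\otimes_XC(J).
\end{equation}
Let $\Delta'$ be a slightly larger disk that also contains the next crossing. A rolling step can be made in two stages. First, a crossing-free piece $s$ of the other strand, next to the crossing, is swept across $S^2\setminus\Delta'$. Then the step is finished by moving that strand within $\Delta'\setminus\Delta$.

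The first stage could instead be completed, by a motion within $\Delta'$, to a sweep of $s$ across the whole sphere. Thus the rolling step is a full sweep followed by a motion within $\Delta'$ that carries $J$ through the crossing. By Proposition~\ref{prop:pass} and Lemma~\ref{lem:model}, this last motion induces the same map as the sliding step, up to sign and homotopy. By Proposition~\ref{prop:sweep}, the full sweep induces $\pm\omega$. The involution $\omega$ commutes with all these maps, and $m$ is even. This proves \eqref{eq:compare}.

Take $J$ to be a trefoil. Since $\Phi_J\ne0$, its minimal model has a direct summand $K$ with basis $a,b$ and differential $a\mapsto Xb$. Both $\rho\otimes1$ and $1+\theta\otimes\Phi_J$ preserve the summand $N=C(D)\otimes_XK$. Define
\[
\sigma\colon\rKh(L)\to H(N),\qquad \sigma(g)=[Xg\otimes a].
\]
Then $(\rho\otimes1)\sigma=\sigma\rho$.

The map $\sigma$ is injective. Indeed, if $\sigma(g)=0$, then \eqref{eq:ker} gives $g\otimes a=\Phi_N(y\otimes a+z\otimes b)$ for some homogeneous $y,z$. This means that $g=\Phi_Ly$ and $y=\pm\Phi_Lz$, so $g=0$.

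For homogeneous $y\in\rKh(L)$, taking the boundary of a lift of $y\otimes a$ shows that
\[
[Xy\otimes b]=(-1)^{|y|+1}\sigma(\Phi_Ly).
\]
With $y=\theta g$ we obtain
\[
(1+\theta\otimes\Phi_J)\,\sigma(g)=\sigma(g)+(-1)^{|g|}[X\theta g\otimes b]=\sigma(g+\Phi_L\theta g).
\]
By \eqref{eq:compare} and Theorem~\ref{thm:slide}, it follows that $\rho=\pm(1+\Phi_L\theta)$ on $\rKh(L)$. Since $(\Phi_L\theta)^2=0$, we have $\rho^k=\pm(1+k\Phi_L\theta)$. The last assertion now follows from Proposition~\ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Let $J$ be a trefoil, and consider the composite cobordism
\[
L\#J\longrightarrow(L\#J)\sqcup(\overline L\#L)\longrightarrow L\#\overline L\#L\#J\longrightarrow L\#J .
\]
The first cobordism is the split union of a product with $\Sigma_k$. The second is a band. The third cancels the original $L$ against $\overline L$ by the standard ribbon concordance. Straightening the zigzag shows that the composite is isotopic, relative to the boundary, to the trace of the $k$-fold rolling of $L$ with $J$ held fixed. By \eqref{eq:compare} it induces $\pm\tau_J^k$.

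The last two cobordisms do not depend on $k$. So the map of $\Sigma_k$ determines $\tau_J^k$ on $\Kh(L\#J)$ up to sign. These powers are pairwise distinct up to sign by the proof of Theorem~\ref{thm:infinite}.
\end{proof}

\begin{remark}
The loss of one in the rank in Theorem~\ref{thm:infinite}(1) cannot be avoided for these loops. Let $L=T(2,4)$. Sliding all the summands together is induced by a circle action on $S^3$, so one expects it to have finite order. The formulas agree with this. The space $\rKh(L)$ has one generator in each of the homological degrees $0,2,3,4$. The only nonzero component of $\Phi_L$ goes from degree $2$ to degree $3$, and that of $\theta$ goes from degree $4$ to degree $3$. So $\Phi_L\theta=0$, although $\theta\ne0$.
\end{remark}

\begin{remark}
The chain maps of these loops are defined in the universal theory over $\ZZ[h,t]$, and they specialize to the maps studied here. So their homotopy classes have infinite order in the universal theory as well, for any normalization of the signs, including that of \cite{Sano}.
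\end{remark}

\end{document}
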